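\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{An exact master stability function for synchronisation and pattern formation on time varying networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the Laplace eigenvectors of a network move, the master stability equation couples all the modes and has to be solved anew for each network. We show that a network independent master stability function nevertheless exists. The largest transverse Lyapunov exponent reached by undirected time varying networks, of any size and with Laplace spectrum in a given interval, equals the optimal rate in two Lyapunov inequalities of the dimension of one node. This holds for stationary, periodic and chaotic reference orbits, and the value is attained by a finite network with positive weights. We deduce necessary and sufficient conditions for Turing instability with any number of species. For two species, the classical condition is joined by its image under exchange of the diffusion coefficients. For Stuart--Landau oscillators we determine when the motion of the network can destroy synchronisation, and we prove an enhancement previously observed numerically.
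\end{abstract}

\maketitle

\section{Introduction}

Many extended systems can be described as identical units that sit on the nodes of a network and interact along its links. One then asks whether the units fall into step~\cite{PC}, or whether a uniform state breaks into a pattern~\cite{Turing,NM}. On a static network both questions are answered by the master stability function. It is computed once from the local dynamics, and then read at the Laplace eigenvalues of any given network.

For links that change in time, this separation of dynamics from structure has been recovered in special regimes. Fast switching reduces the problem to an averaged network~\cite{SBR,Petit,SCG}. Commuting Laplacians preserve independent modes~\cite{Bocc,ZS}, and the recent switching dependent master stability function of~\cite{Jeter} also requires a shared eigenbasis. Carletti and Fanelli~\cite{CF} removed these restrictions by adding to the master stability equation a skew symmetric matrix $\mathbf c(t)$, which records the motion of the eigenvectors. Their equation, like its multiplex extension~\cite{Ritchie}, is as large as the original linearised system. It must in general be integrated numerically, one network at a time.

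Control theory offers a test that does not depend on the network: a quadratic Lyapunov function common to all modes is sufficient for stability~\cite{WC,Arcak,ET}. For switched linear systems, and hence for commuting networks, this test is known to be conservative~\cite{DM}. Other tests of this kind become exact when the class of perturbations is enlarged, either to self-adjoint time varying operators with memory~\cite{MIF} or to nonlinearities acting on many copies of the system~\cite{KS}. These last results are the closest to ours in spirit, and we borrow from them the strategy of building a perturbation out of a dual solution. The perturbations they produce are not network Laplacians.

Here we prove that on time varying networks the quadratic test gives the worst growth rate exactly. No assumption is made on commutation, on the speed of the network, or on the nature of the bounded reference orbit. The equation of~\cite{CF} is thereby completed by a master stability function in the original sense. For stationary orbits the worst networks have constant eigenvalues and constant $\mathbf c$, so the family chosen in~\cite{CF} for illustration turns out to be extremal. We then return to the two applications of that work and obtain exact criteria for both. Proofs are collected in the appendices, and no simulation is used.

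\section{Materials and Methods}

Consider $n\ge2$ units with states $\mathbf x_i\in\mathbb R^d$, $d\geq 2$, obeying
\begin{equation}
\dot{\mathbf x}_i=\mathbf F(\mathbf x_i)+\varepsilon\sum_jL_{ij}(t)\mathbf H(\mathbf x_j),\qquad L_{ij}=A_{ij}-\delta_{ij}\sum_kA_{ik},
\end{equation}
with $\varepsilon>0$. The weights $A_{ij}(t)=A_{ji}(t)\ge0$ are bounded and measurable in time. The eigenvalues of $L(t)$ are $0=\Lambda^{(1)}\ge\Lambda^{(2)}\ge\dots\ge\Lambda^{(n)}$, the first having the eigenvector $\mathbf 1=(1,\dots,1)^\top$.

Let $\mathbf s(t)$ be an orbit of the isolated unit, and let $J_F(t)$, $J_H(t)$ be the Jacobians of $\mathbf F$, $\mathbf H$ along it. We only assume that these two matrices are continuous and bounded for $t\ge0$. The deviations $\mathbf x_i-\mathbf s$ form the columns of a $d\times n$ matrix $Y$, which to first order satisfies
\begin{equation}\label{lin}
\dot Y=J_FY+\varepsilon J_HYL(t).
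\end{equation}
The transverse subspace $Y\mathbf 1=0$ is invariant. We denote by $\lambda_\perp$ the maximum of $\limsup_{t\to\infty}t^{-1}\log\|Y(t)\|$ over its nonzero solutions, and stability always refers to the sign of this exponent.

Set $M_\kappa=J_F-\kappa J_H$. If the orthonormal eigenvectors of $L$ are smooth, with $\dot\phi^{(\alpha)}=\sum_\beta c_{\alpha\beta}\phi^{(\beta)}$, the amplitudes $\hat{\mathbf x}_\alpha=Y\phi^{(\alpha)}$ obey the equation of~\cite{CF},
\begin{equation}\label{CFeq}
\frac{d\hat{\mathbf x}_\alpha}{dt}=\sum_\beta c_{\alpha\beta}\hat{\mathbf x}_\beta+M_{\kappa_\alpha}\hat{\mathbf x}_\alpha,\qquad \kappa_\alpha=-\varepsilon\Lambda^{(\alpha)}.
\end{equation}
We call a network \emph{rigid} if its eigenvalues and the matrix $\mathbf c$ are constant.

Given a window $0\le\kappa_-\le\kappa_+$, let $\mathcal N(\kappa_-,\kappa_+)$ be the class of all networks, of any size, such that $\kappa_\alpha(t)\in[\kappa_-,\kappa_+]$ for all $\alpha\ge2$ and all $t$. Write $M_\pm=M_{\kappa_\pm}$, and let $\preceq$ denote the order of symmetric matrices. We define the \emph{temporal master stability function} by
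\begin{equation}\label{Psi}
\Psi(\kappa_-,\kappa_+)=\inf\left\{\gamma:\ \exists\,P(t)\succeq I\ \text{ with }\ \dot P+M_\pm^\top P+PM_\pm\preceq2\gamma P\ \text{ for both signs}\right\}.
\end{equation}
Here $P$ is a symmetric $d\times d$ matrix, locally absolutely continuous on $[0,\infty)$, and the inequalities hold almost everywhere. No network enters this definition.

\begin{theorem}\label{main}
Let $0<\kappa_-<\kappa_+$.

(i) Every network in $\mathcal N(\kappa_-,\kappa_+)$ has $\lambda_\perp\le\Psi(\kappa_-,\kappa_+)$.

(ii) There is $n_0\le C_d(\kappa_+/\kappa_-)^{d-1}$, with $C_d$ depending only on $d$, such that for every $n\ge n_0$ the class contains a network with $n$ nodes, smooth positive weights and
\[
\lambda_\perp=\Psi(\kappa_-,\kappa_+).
\]
For $d=2$ one can take $n_0=2\lceil\kappa_+/\kappa_-\rceil-1$. If $(d-1)\kappa_+\le(d+1)\kappa_-$, equality is already reached with $d+1$ nodes and nonnegative weights.

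(iii) If $J_F$ and $J_H$ are constant, the infimum in~\eqref{Psi} can be restricted to constant $P$, and the networks in (ii) can be taken rigid.

(iv) For $\kappa_-=0$, which allows the network to disconnect, the supremum of $\lambda_\perp$ over the class is still $\Psi(0,\kappa_+)$.
\end{theorem}

Part (i) is the classical Lyapunov argument, and the new content is the converse. For $\kappa_->0$, \emph{all the networks of the class are transversally stable if and only if $\Psi<0$}. With constant Jacobians this is decided by one $d\times d$ semidefinite feasibility problem.

The mechanism is the following. A single mode carries a matrix $\hat{\mathbf x}\hat{\mathbf x}^\top$ of rank one, whereas a network carries the covariance $YY^\top$, which can have full rank. By turning its eigenvectors, the network can split this covariance into any two positive semidefinite parts and evolve one with $M_-$, the other with $M_+$. The resulting control problem is convex, and its dual is~\eqref{Psi} (Appendices~\ref{appB} and~\ref{appC}). One must then realise the optimal splitting without negative weights, which is done in Appendix~\ref{appA}.

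For planar units the criterion has a closed form. Two modes with eigenvalues $\kappa_\pm$, rotating into each other at angular velocity $\Omega$, evolve according to~\eqref{CFeq} with the matrix
\begin{equation}\label{MO}
\mathbb M_\Omega=\begin{pmatrix}M_-&\Omega I\\-\Omega I&M_+\end{pmatrix},\qquad
\det\mathbb M_\Omega=\Omega^4+\tr(M_-M_+)\,\Omega^2+\det M_-\det M_+ .
\end{equation}

\begin{corollary}\label{planar}
Let $d=2$ and $0<\kappa_-<\kappa_+$, with constant Jacobians. Assume that $M_\kappa$ is Hurwitz for all $\kappa\in[\kappa_-,\kappa_+]$, so that every static network of the class is stable. Set
\[
\mathcal G=\tr(M_-M_+)+2\sqrt{\det M_-\det M_+}.
\]
If $\mathcal G>0$, every network of the class has $\lambda_\perp<0$. If $\mathcal G<0$, the class contains a rigid network with positive weights and $\lambda_\perp>0$. It has two modes governed by~\eqref{MO} with $\Omega=(\det M_-\det M_+)^{1/4}$.
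\end{corollary}

The rotating triangle of~\cite{CF} is described by~\eqref{MO} with $\kappa_+=2\kappa_-$. Away from the boundary $\mathcal G=0$, if it is stable for all $\Omega$, then so is every network in that window, provided the static ones are.

\section{Turing instability on time varying networks}

Let the reference orbit be an equilibrium with Hurwitz Jacobian $J_F=J$. Let $\varepsilon=1$ and $J_H=D$, a diagonal matrix of positive diffusion coefficients. We denote by $\Theta(J,D)$ the supremum of $\lambda_\perp$ over all time varying networks. A Turing instability is thus possible on some network exactly when $\Theta>0$.

\begin{theorem}\label{turing}
(i) For any number of species,
\begin{equation}\label{Theta}
\Theta(J,D)=\inf\{\gamma:\ \exists\,P\succ0,\ \ J^\top P+PJ\preceq2\gamma P,\ \ DP+PD\succeq0\}.
\end{equation}
When $\Theta>0$, the instability occurs on a rigid network with positive weights.

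(ii) For two species, with $J=\left(\begin{smallmatrix}f_u&f_v\\g_u&g_v\end{smallmatrix}\right)$ and $D=\diag(D_u,D_v)$, one has $\Theta>0$ if and only if
\begin{equation}\label{two}
\max\{D_vf_u+D_ug_v,\ D_uf_u+D_vg_v\}>2\sqrt{D_uD_v\det J}.
\end{equation}

(iii) If the diffusion coefficients are also free,
\[
\sup_D\Theta(J,D)=\inf\{\gamma:\ \exists\,P\succ0\ \text{diagonal},\ J^\top P+PJ\preceq2\gamma P\}.
\]
\end{theorem}

On a fixed domain, a Lyapunov matrix shared by $J$ and $-D$ is known to exclude patterns~\cite{ET}, and a diagonal one excludes them for every $D$~\cite{Cross}. Parts (i) and (iii) show that on time varying networks these are the only obstructions. The first entry of the maximum in~\eqref{two} gives the classical Turing condition. The second is the same condition with $D_u$ and $D_v$ exchanged: a fast activator destabilises from the same diffusion ratio onwards as a fast inhibitor.

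As an example, take the Brusselator, for which $J=\left(\begin{smallmatrix}b-1&c\\-b&-c\end{smallmatrix}\right)$, with $1<b<c+1$. Condition~\eqref{two} becomes
\begin{equation}\label{brus}
\max\left\{\frac{D_v}{D_u},\frac{D_u}{D_v}\right\}>\frac{c}{(\sqrt b-1)^2}.
\end{equation}
For the triangle with eigenvalues $-1$, $-2$ and for $D_u=0.01$, $D_v=1$, rotation was found in~\cite{CF} to shrink the instability region. Keep that network, exchange the two coefficients and set $b=c=100$. No static network is now unstable, so neither is the time averaged one. However
\[
\tr(M_-M_+)=-490.9998,\qquad \det M_-=199.02,\qquad \det M_+=298.06,
\]
and~\eqref{MO} gives $\det\mathbb M_{16}=-840.0476<0$. Hence $\mathbb M_{16}$ has a positive eigenvalue, and the triangle rotating at $\Omega=16$ is unstable.

Time dependent diffusion coefficients are known to alter Turing's condition~\cite{TO}, but they cannot account for~\eqref{brus}. We show in Appendix~\ref{appD} that for $c\ge2b$ and $D_u\ge D_v$ every commuting network has $\lambda_\perp\le0$, however its eigenvalues vary. For instance, with $b=9$, $c=18$ and $D_u/D_v>9/2$, an instability is possible and it requires moving eigenvectors.

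\section{Synchronisation of Stuart--Landau oscillators on time varying networks}

Consider the oscillators
\[
\dot w_j=\sigma w_j-\beta|w_j|^2w_j+\varepsilon\mu\sum_kL_{jk}(t)\,w_k|w_k|^{m-1},
\]
with $m\ge1$ and complex parameters whose real parts $\sigma_\Re,\beta_\Re,\mu_\Re$ are positive. In amplitude and phase variables, the linearisation about the synchronous cycle has constant Jacobians~\cite{CF}. With $\eta=\beta_\Im/\beta_\Re$ and $\nu=\mu_\Im/\mu_\Re$ they give $M_\kappa=-2\sigma_\Re B(x)$, where
\begin{equation}\label{B}
B(x)=\begin{pmatrix}1&0\\\eta&0\end{pmatrix}+x\begin{pmatrix}m&-\nu\\m\nu&1\end{pmatrix},\qquad
x=\frac{\mu_\Re}{2\sigma_\Re}\left(\frac{\sigma_\Re}{\beta_\Re}\right)^{\frac{m-1}2}\kappa .
\end{equation}
For $x\ge0$ the trace of $B(x)$ is positive, and $\det B(x)=x[1+\eta\nu+m(1+\nu^2)x]$. A static mode is therefore stable exactly when $\kappa>\kappa_0$, where $\kappa_0$ corresponds to
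\[
x_0=\max\left\{0,\,-\frac{1+\eta\nu}{m(1+\nu^2)}\right\}.
\]
The effect of time dependence is decided by the sign of
\begin{equation}
\chi=m-\eta\nu+(m^2+1-2m\nu^2)\,x_0 .
\end{equation}

\begin{theorem}\label{SL}
Assume $\eta\nu\ne-1$.

(i) If $\chi\ge0$, every network in $\mathcal N(\kappa_-,\kappa_+)$ with $\kappa_->\kappa_0$ has $\lambda_\perp<0$.

(ii) Let $\chi\ge0$ and $\kappa_0>0$. Consider a connected rigid network such that $\Lambda^{(2)}$ is simple and $c_{\alpha2}\ne0$ for some $\alpha$. Then there is $\varepsilon_1$, strictly smaller than the static threshold $\kappa_0/|\Lambda^{(2)}|$, such that $\lambda_\perp<0$ for all $\varepsilon>\varepsilon_1$.

(iii) If $\chi<0$, there is a rigid network with positive weights and $\lambda_\perp>0$, although all its $\kappa_\alpha$, $\alpha\geq2$, exceed $\kappa_0$.
\end{theorem}

The thresholds in~\cite{CF} were computed for $\sigma=1+4.3i$, $\beta=1+1.1i$, $\mu=0.1-0.5i$ and $m=3$. These values give $x_0=3/52$ and $\chi=11/26>0$. The enhancement of synchronisation, reported there for the triangle and for samples of rigid networks with $50$ and $100$ nodes, thus holds for every size under the generic conditions of (ii). It is however sensitive to the parameters: $\chi$ becomes negative as soon as $\beta_\Im$ exceeds $187/155\approx1.21$. Isolated instances of desynchronisation by rotation were also seen in~\cite{CF}, and the sign of $\chi$ determines where this can happen. In particular, for $1+\eta\nu>0$ all connected static networks synchronise, yet some time varying network fails to do so if and only if $\eta\nu>m$.

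\section{Conclusions}

We have shown that the worst transverse growth rate on undirected time varying networks depends only on the local dynamics and on the two ends of the Laplace spectrum. It is given by~\eqref{Psi}, and it is attained on finite networks with positive weights. This turns the mode coupled equation of~\cite{CF} into a necessary and sufficient test of the size of one node, with explicit forms for Turing patterns and Stuart--Landau oscillators.

The result concerns linear stability and a whole class of networks. When $\Psi>0$ a particular network may well be stable, and Eq.~\eqref{CFeq} remains the tool for deciding this. For time dependent Jacobians, the extremal network is adapted to the chosen orbit. Directed networks, and the smallest exponent that can be reached within a window, are left open.

\begin{thebibliography}{99}
\bibitem{PC} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. \textbf{80}, 2109 (1998).
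\bibitem{Turing} A. M. Turing, Phil. Trans. R. Soc. B \textbf{237}, 37 (1952).
\bibitem{NM} H. Nakao and A. S. Mikhailov, Nature Physics \textbf{6}, 544 (2010).
\bibitem{SBR} D. J. Stilwell, E. M. Bollt and D. G. Roberson, SIAM J. Appl. Dyn. Syst. \textbf{5}, 140 (2006).
\bibitem{Petit} J. Petit, B. Lauwens, D. Fanelli and T. Carletti, Phys. Rev. Lett. \textbf{119}, 148301 (2017).
\bibitem{SCG} W. Segnou, T. Carletti and D. Ghosh, arXiv:2610.17150 (2026).
\bibitem{Bocc} S. Boccaletti \emph{et al.}, Phys. Rev. E \textbf{74}, 016102 (2006).
\bibitem{ZS} Y. Zhang and S. H. Strogatz, Nature Communications \textbf{12}, 3273 (2021).
\bibitem{Jeter} R. Jeter, A. Boateng, M. Porfiri and I. Belykh, arXiv:2611.03355 (2026).
\bibitem{CF} T. Carletti and D. Fanelli, \emph{Theory of synchronisation and pattern formation on time varying networks}, arXiv:2201.02073 (2022).
\bibitem{Ritchie} J. Ritchie, arXiv:2610.10938 (2026).
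\bibitem{WC} C. W. Wu and L. O. Chua, IEEE Trans. Circuits Syst. I \textbf{42}, 430 (1995).
\bibitem{Arcak} M. Arcak, Automatica \textbf{47}, 1219 (2011).
\bibitem{ET} A. Elragig and S. Townley, Math. Biosci. \textbf{239}, 131 (2012).
\bibitem{DM} W. P. Dayawansa and C. F. Martin, IEEE Trans. Autom. Control \textbf{44}, 751 (1999).
\bibitem{MIF} G. Meinsma, T. Iwasaki and M. Fu, IEEE Trans. Autom. Control \textbf{45}, 1755 (2000).
\bibitem{KS} A. Kharitenko and C. W. Scherer, arXiv:2210.14992 (2022).
\bibitem{Cross} G. W. Cross, Linear Algebra Appl. \textbf{20}, 253 (1978).
\bibitem{TO} U. Timm and A. Okubo, J. Math. Biol. \textbf{30}, 307 (1992).
\bibitem{BRV} A. Bondarenko, D. Radchenko and M. Viazovska, Ann. of Math. \textbf{178}, 443 (2013).
\bibitem{Boyd} S. Boyd, L. El Ghaoui, E. Feron and V. Balakrishnan, \emph{Linear Matrix Inequalities in System and Control Theory} (SIAM, 1994).
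\bibitem{Rantzer} A. Rantzer, Systems Control Lett. \textbf{28}, 7 (1996).
\bibitem{SN} R. N. Shorten and K. S. Narendra, Int. J. Adapt. Control Signal Process. \textbf{16}, 709 (2002).
\end{thebibliography}

\appendix

\section{About the extremal networks}\label{appA}

Let $\mathcal K$ be the set of symmetric $d\times d$ matrices with spectrum in $[\kappa_-,\kappa_+]$, where $0<\kappa_-<\kappa_+$. We show that each of them is a block of a true Laplacian with the same spectral bounds, on a subspace that does not depend on the matrix.

\begin{lemma}\label{embed}
For $n_0$ as in Theorem~\ref{main} and $n\ge n_0$, there are an $n\times d$ matrix $U$, with $U^\top U=I$ and $U^\top\mathbf 1=0$, and a measurable map $\mathcal L$ from $\mathcal K$ to symmetric $n\times n$ matrices, with the following properties.

(a) $\mathcal L(K)\mathbf 1=0$, and the off-diagonal entries of $\mathcal L(K)$ are bounded below by a positive constant.

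(b) The spectrum of $-\mathcal L(K)$ on $\mathbf 1^\perp$ lies in $[\kappa_-,\kappa_+]$, and $\mathcal L(K)U=-UK$.

(c) If $C$ is skew symmetric, the network $\varepsilon L(t)=\mathcal L(e^{-Ct}Ke^{Ct})$ is rigid.

If $(d-1)\kappa_+\le(d+1)\kappa_-$, the same holds for $n=d+1$ with nonnegative off-diagonal entries.
\end{lemma}

\begin{proof}
Set $\bar\kappa=(\kappa_++\kappa_-)/2$ and $r=(\kappa_+-\kappa_-)/2$, so that $K=\bar\kappa I-r\Delta$ with $\Delta$ symmetric and $\|\Delta\|\le1$. Let $N=\lceil d(d-1)r/\kappa_-\rceil$.

\emph{The nodes.} Take points $\xi_1,\dots,\xi_n$ on the unit sphere of $\mathbb R^d$ that form a spherical $2N$-design. This means that every polynomial of degree at most $2N$ has the same average on these points as on the sphere. Such designs exist for all $n\ge C'_dN^{d-1}$~\cite{BRV}. For $d=2$ the regular $n$-gon is one whenever $n\ge2N+1$. This gives the stated values of $n_0$. Let $U$ have rows $\sqrt{d/n}\,\xi_i^\top$. The design property gives $U^\top U=I$ and $U^\top\mathbf 1=0$.

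\emph{The links.} Let $p(s)$ be the multiple of $(1+s)^N$ such that $p(e\cdot\xi)$ has mean one over the sphere, for any unit vector $e$. Under this density $(1+e\cdot\xi)/2$ has the Beta law with parameters $N+\frac{d-1}2$ and $\frac{d-1}2$. By axial symmetry, the mean of $p(e\cdot\xi)\,\xi$ is therefore $\rho e$, with $\rho=N/(N+d-1)$.

For a symmetric orthogonal matrix $R$, set $W_{ij}(R)=p(\xi_i^\top R\xi_j)/n$. This matrix links each node to those near its mirror image. It is symmetric and nonnegative. The design property, with $e=R\xi_i$, gives $W(R)\mathbf 1=\mathbf 1$ and $W(R)U=\rho UR$. With the convention $\operatorname{sign}0=1$, the matrices $R_s=\operatorname{sign}(\Delta-sI)$ are symmetric and orthogonal, and $\Delta=\frac12\int_{-1}^1R_s\,ds$. Hence
\[
\overline W=\frac12\int_{-1}^1W(R_s)\,ds
\]
is symmetric and stochastic, has spectrum in $[-1,1]$, and satisfies $\overline WU=\rho U\Delta$. Define
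\begin{equation}\label{Ldef}
\mathcal L(K)=-\bar\kappa I+\frac{\kappa_-}{n}\mathbf 1\mathbf 1^\top+r\left[\overline W+(1-\rho)U\Delta U^\top\right].
\end{equation}
Then $\mathcal L\mathbf 1=(-\bar\kappa+\kappa_-+r)\mathbf 1=0$ and $\mathcal LU=-\bar\kappa U+rU\Delta=-UK$. The orthogonal complement of $\mathbf 1$ and of the range of $U$ is invariant, and there $\mathcal L=-\bar\kappa I+r\overline W$. This proves (b). For $i\ne j$, the choice of $N$ gives
\[
n\,\mathcal L_{ij}\ge\kappa_--r(1-\rho)d=\kappa_--\frac{rd(d-1)}{N+d-1}>0,
\]
which proves (a).

\emph{Rigidity.} The map $f\mapsto n^{-1/2}(f(\xi_i))_i$ embeds the polynomial functions of degree at most $N$ on the sphere isometrically into $\mathbb R^n$, because their products have degree at most $2N$. For $O\in O(d)$, let $T_O$ act on the image by $f\mapsto f\circ O^{-1}$, and as the identity on its orthogonal complement. This is a continuous orthogonal representation, with $T_O\mathbf 1=\mathbf 1$ and $T_OU=UO$.

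The kernel $p(\xi^\top R\xi')$ is a finite sum of products $f(\xi)h(\xi')$ of such polynomials, so $W(ORO^\top)=T_OW(R)T_O^\top$. It follows that $\mathcal L(OKO^\top)=T_O\mathcal L(K)T_O^\top$. For $O=e^{-Ct}$ we have $T_O=e^{St}$ with $S$ skew symmetric, hence $L(t)=e^{St}L(0)e^{-St}$. The eigenvalues are constant. The eigenvectors $e^{St}\phi^{(\alpha)}(0)$ give the constant entries $c_{\alpha\beta}=\phi^{(\beta)}(0)^\top S\phi^{(\alpha)}(0)$.

\emph{Narrow windows.} For $n=d+1$ take the regular simplex, for which $\xi_i\cdot\xi_j=-1/d$ when $i\ne j$, and set $\mathcal L(K)=-UKU^\top$. Then $n\mathcal L_{ij}\ge\bar\kappa-rd\ge0$ for $i\ne j$. Property (b) is immediate, and (c) follows with $T_O=\mathbf 1\mathbf 1^\top/n+UOU^\top$.
\end{proof}

Consequently, if $K(t)\in\mathcal K$ is measurable and $X$ solves
\begin{equation}\label{Xeq}
\dot X=J_FX-J_HXK(t),
\end{equation}
then $Y=XU^\top$ is a transverse solution of~\eqref{lin} on the network $\varepsilon L(t)=\mathcal L(K(t))$. Moreover $Y$ and $X$ have the same Frobenius norm. It thus suffices to find fast growing solutions of~\eqref{Xeq}.

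\section{The upper bound and the stationary case}\label{appB}

\emph{Proof of Theorem~\ref{main}(i).} Let $X$ solve~\eqref{Xeq}, with $K(t)$ symmetric, of any size, and with spectrum in the window. Let $(P,\gamma)$ be as in~\eqref{Psi}, and set $V=\tr(X^\top PX)$. At a fixed time, let $e_\alpha$ be an orthonormal eigenbasis of $K$ with eigenvalues $\kappa_\alpha$, and let $z_\alpha=Xe_\alpha$. Since $M_\kappa$ is affine in $\kappa$,
\[
\dot V=\sum_\alpha z_\alpha^\top\left(\dot P+M_{\kappa_\alpha}^\top P+PM_{\kappa_\alpha}\right)z_\alpha\le2\gamma V .
\]
In Frobenius norm this gives
\begin{equation}\label{upper}
\|X(t)\|^2\le\|P(0)\|\,e^{2\gamma t}\,\|X(0)\|^2 .
\end{equation}
In a fixed orthonormal basis of $\mathbf 1^\perp$, the transverse part of~\eqref{lin} has the form~\eqref{Xeq}, so $\lambda_\perp\le\Psi$. The argument also covers $\kappa_-=0$, and it does not use the sign of the weights. \qed

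\medskip
\emph{Proof of Theorem~\ref{main}(ii) and (iii) for constant Jacobians.} Let $\Psi_0\ge\Psi$ be the infimum in~\eqref{Psi} over constant $P\succ0$. By (i), it suffices to find a rigid network with $\lambda_\perp\ge\Psi_0$. The number $\Psi_0$ is at least the largest real part of an eigenvalue of $M_+$. If the two are equal, the static complete graph with all $\kappa_\alpha=\kappa_+$ will do.

Otherwise set $\widetilde M_\pm=M_\pm-\Psi_0I$, so that $\widetilde M_+$ is Hurwitz. No symmetric $P$ satisfies both inequalities $\widetilde M_\pm^\top P+P\widetilde M_\pm\prec0$. Indeed, it would be positive definite by Lyapunov's theorem, and would allow a rate smaller than $\Psi_0$. The linear space of pairs $(\widetilde M_\pm^\top P+P\widetilde M_\pm)_\pm$ thus misses the open cone of negative definite pairs. A separating hyperplane (the standard alternative for matrix inequalities~\cite{Boyd}) gives $Q_\pm\succeq0$, not both zero, with
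\begin{equation}\label{dual}
\sum_\pm\left(\widetilde M_\pm Q_\pm+Q_\pm\widetilde M_\pm^\top\right)=0 .
\end{equation}

We now factor this identity, as in Rantzer's proof of the Kalman--Yakubovich--Popov lemma~\cite{Rantzer}. Write $Q_-+Q_+=X_0X_0^\top$, where $X_0$ has full column rank $q\le d$. Then $Q_\pm=X_0E_\pm X_0^\top$ with $E_\pm\succeq0$ and $E_-+E_+=I$. The matrix $K_0=\kappa_-E_-+\kappa_+E_+$ has spectrum in the window. With
\[
Z=J_FX_0-J_HX_0K_0-\Psi_0X_0,
\]
Eq.~\eqref{dual} reads $ZX_0^\top+X_0Z^\top=0$. If $v^\top X_0=0$, then $v^\top ZX_0^\top=0$ and so $v^\top Z=0$. Hence $Z=X_0C$ for some $C$, and $X_0(C+C^\top)X_0^\top=0$ shows that $C$ is skew symmetric. If $q<d$, pad $X_0$ and $C$ with zeros and $K_0$ with $\kappa_-I$. Direct differentiation shows that
\[
X(t)=e^{\Psi_0t}X_0e^{Ct}\quad\text{solves~\eqref{Xeq} with}\quad K(t)=e^{-Ct}K_0e^{Ct}.
\]
Lemma~\ref{embed} turns this into a rigid network with $\lambda_\perp\ge\Psi_0$. \qed

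\medskip
\emph{Proof of Corollary~\ref{planar}.} We use the theorem of Shorten and Narendra~\cite{SN}. Two real Hurwitz $2\times2$ matrices $M_1,M_2$ admit $P\succ0$ with $M_i^\top P+PM_i\prec0$, $i=1,2$, if and only if neither $M_1M_2$ nor $M_1M_2^{-1}$ has a negative real eigenvalue.

For $\tau>0$, the matrix $M_-+\tau M_+$ is a positive multiple of some $M_\kappa$ in the window, hence invertible. So $M_-M_+^{-1}$ has no negative eigenvalue. The product $M_-M_+$ has positive determinant, so it has a negative eigenvalue only if $\mathcal G\le0$. Therefore $\mathcal G>0$ implies $\Psi<0$.

If $\mathcal G<0$, take $K_0=\diag(\kappa_-,\kappa_+)$, $C=\Omega\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $K(t)=e^{-Ct}K_0e^{Ct}$. In~\eqref{Xeq}, the two columns of $Xe^{-Ct}$ then evolve with the matrix $\mathbb M_\Omega$. Its determinant is $\det(M_-M_++\Omega^2I)$, which is~\eqref{MO}, and equals $\Omega^2\mathcal G<0$ at the stated $\Omega$. A real $4\times4$ matrix with negative determinant has a positive eigenvalue. Lemma~\ref{embed} provides the network. \qed

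\section{Time dependent reference orbits}\label{appC}

We now prove Theorem~\ref{main}(ii) and (iv) in general. Let $\ell$ bound $\|M_\pm(t)\|$, so that $|\Psi|\le\ell$. Set $\mathcal D_\pm P=\dot P+M_\pm^\top P+PM_\pm$ and $\langle P,Q\rangle=\tr(PQ)$. Steps 1--3 hold for any window $0\le\kappa_-\le\kappa_+$.

Call a pair of measurable functions $Q_\pm(t)\succeq0$ \emph{admissible} if $Q=Q_-+Q_+$ is locally Lipschitz and
\begin{equation}\label{cov}
\dot Q=\sum_\pm\left(M_\pm Q_\pm+Q_\pm M_\pm^\top\right).
\end{equation}
Admissible pairs form a convex cone, and they satisfy $|\tr\dot Q|\le2\ell\tr Q$. Let $G(T)$ be the supremum of $\tr Q(T)$ over admissible pairs on $[0,T]$ with $\tr Q(0)=1$. Set
\[
\Gamma=\limsup_{k\to\infty,\ k\in\mathbb N}\frac{\log G(k)}{2k}.
\]

\medskip
\emph{Step 1: for $a>G(T)$ there is a symmetric $P\in C^1[0,T]$ with $\mathcal D_\pm P\prec0$, $P(T)\succ I$ and $P(0)\prec aI$.}

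Suppose not. Then the range of the linear map
\[
(P,\tau)\mapsto\left(-\mathcal D_-P,\ -\mathcal D_+P,\ P(T)-\tau I,\ \tau aI-P(0),\ \tau\right)
\]
misses the cone of tuples whose entries are all positive definite. This cone is open in the uniform norm. By the Hahn--Banach and Riesz theorems, there are positive semidefinite matrix measures $\pi_\pm$ on $[0,T]$, matrices $Z_T,Z_0\succeq0$ and a number $z\ge0$, not all zero, such that for all $P$
\begin{equation}\label{HB}
\sum_\pm\int\langle\mathcal D_\pm P,d\pi_\pm\rangle=\langle Z_T,P(T)\rangle-\langle Z_0,P(0)\rangle,\qquad \tr Z_T=a\tr Z_0+z .
\end{equation}
Define the bounded function $Q(t)=Z_0+\sum_\pm\int_{[0,t]}(M_\pm\,d\pi_\pm+d\pi_\pm\,M_\pm^\top)$. Integration by parts turns the first identity in~\eqref{HB} into
\[
\int\langle\dot P,\ d\pi_-+d\pi_+-Q\,dt\rangle+\langle P(T),\,Q(T)-Z_T\rangle=0 .
\]
The continuous function $\dot P$ and the matrix $P(T)$ can be chosen independently. Hence $d\pi_-+d\pi_+=Q\,dt$ and $Q(T)=Z_T$. Being positive, the measures $\pi_\pm$ have bounded densities $Q_\pm\succeq0$. These form an admissible pair with $Q(0)=Z_0$.

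If $Z_0=0$, then $Q\equiv0$ and all the multipliers vanish, which is excluded. So $\tr Z_0>0$, and the second identity in~\eqref{HB} gives $G(T)\ge a$, a contradiction.

\medskip
\emph{Step 2: $\Psi\le\Gamma$.}

Fix $\gamma>\Gamma$. Let $P_k$ be given by Step 1 with $T=k$ and $a=2G(k)$. The form $y^\top P_ky$ decreases along the solutions of $\dot y=M_+y$. Comparing time $t$ with times $0$ and $k$ gives
\[
e^{-2\ell(k-t)}I\preceq P_k(t)\preceq2G(k)e^{2\ell t}I,\qquad 0\le t\le k .
\]
Set $R_k=e^{-2\gamma k}\min\{1,k-t\}P_k$ on $[0,k]$, and $R_k=0$ afterwards. The cutoff is nonincreasing and $P_k\succ0$, so $\mathcal D_\pm R_k\preceq0$ almost everywhere. Since $\gamma>\Gamma$, the series $R=\sum_{k\ge1}R_k$ converges absolutely and locally uniformly. Moreover, for every $T$,
\[
\int_0^T\|\mathcal D_+R_k\|\,dt\le-\int_0^T\tr\mathcal D_+R_k\,dt\le\tr R_k(0)+2\ell\int_0^T\tr R_k\,dt,
\]
and the right hand side is summable in $k$. So $\sum_k\dot R_k$ converges locally in $L^1$. Therefore $R$ is locally absolutely continuous and $\mathcal D_\pm R\preceq0$.

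The single term $k=\lfloor t\rfloor+2$ gives $R(t)\succeq e^{-4|\gamma|-4\ell-2\gamma t}I$. Thus $P=e^{4|\gamma|+4\ell+2\gamma t}R$ satisfies the conditions in~\eqref{Psi}, and $\Psi\le\gamma$.

\medskip
\emph{Step 3: one solution of~\eqref{Xeq} grows at rate $\Psi$.}

For each $k\ge1$, choose an admissible pair with $\tr Q^{(k)}(0)=1$ and $\tr Q^{(k)}(k)\ge G(k)/2$. Continue it for $t>k$ with $Q_-^{(k)}=0$. Let $Q^{(0)}$ start from $I$ with $Q^{(0)}_-\equiv0$, so that it stays positive definite. Set
\[
Q_\pm=Q^{(0)}_\pm+\sum_{k\ge1}k^{-2}Q^{(k)}_\pm .
\]
Since $\tr Q^{(k)}(t)\le e^{2\ell t}$, the series converges, and dominated convergence in the integrated form of~\eqref{cov} shows that this pair is admissible. It satisfies $Q(t)\succ0$ and $\tr Q(k)\ge G(k)/(2k^2)$.

Let $F=(M_-Q_-+M_+Q_+)Q^{-1}$, which is locally bounded, and solve $\dot X=FX$ with $X(0)=Q(0)^{1/2}$. Both $XX^\top$ and $Q$ solve $\dot Q=FQ+QF^\top$ with the same initial value, so they coincide. The matrix
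\[
K=X^{-1}(\kappa_-Q_-+\kappa_+Q_+)X^{-\top}
\]
is therefore symmetric, with spectrum in the window. From $Q^{-1}X=X^{-\top}$ we obtain $FX=J_FX-J_HXK$. So $X$ solves~\eqref{Xeq}, and $\|X\|^2=\tr Q$. Its exponent is at least $\Gamma\ge\Psi$, and at most $\Psi$ by~\eqref{upper}.

For $\kappa_-=\kappa_+$, this shows that $\Psi$ is the top Lyapunov exponent of $M_\kappa$, that is, the usual master stability function.

\medskip
\emph{Step 4: proof of (ii).}

For $0<\kappa_-<\kappa_+$, Lemma~\ref{embed} converts $K(t)$ into a measurable network $L(t)$ with $\lambda_\perp=\Psi$. It remains to smooth it. The bounds on weights and spectrum are convex constraints. Local mollification and a partition of unity thus give a smooth $\widetilde L$ with the same bounds and $\int_0^\infty e^{2\ell t}\|L-\widetilde L\|\,dt<\infty$.

Let $\Phi$, $\widetilde\Phi$ be the two transverse propagators. Since $\|\Phi^{\pm1}\|\le e^{\ell t}$, the matrix $\Phi^{-1}\widetilde\Phi$ solves a linear equation with integrable coefficient. It is therefore bounded together with its inverse, and the two networks have the same exponent.

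\medskip
\emph{Step 5: proof of (iv).}

Let $\kappa_-=0$ and $r=\kappa_+/2$. For $0<a<1$, the number $\Psi_a=\Psi(r-ar,r+ar)$ is attained in $\mathcal N(0,\kappa_+)$ by (ii), and $\Psi_a\le\Psi$. It suffices to show that $\Psi_a\to\Psi$ as $a\to1$.

Write the matrix of Step 3 as $K=r(I-\Delta(t))$. Let $X(t,z)$ solve~\eqref{Xeq} with $\Delta$ replaced by $z\Delta$ and the same initial value. It is an entire function of $z$. For real $z\in[-a,a]$ and $\gamma>\Psi_a$, Eq.~\eqref{upper} bounds it by a constant times $e^{\gamma t}$, uniformly in $z$. For complex $|z|\le2$ it is bounded by $\|X(0)\|e^{\ell't}$, where $\ell'=\sup_t(\|J_F\|+3r\|J_H\|)$.

Put $z=a(w+w^{-1})/2$ and apply Hadamard's three circles theorem on $1\le|w|\le e$. The value $z=1$ corresponds to $w=e^\theta$ with $\cosh\theta=1/a$, and $\theta<1$ for $a$ close to $1$. We obtain $\Psi\le(1-\theta)\Psi_a+\theta\ell'$, and $\theta\to0$ as $a\to1$. \qed

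\section{Turing instability. Application to the Brusselator}\label{appD}

Write $\sym M=(M+M^\top)/2$. The inequality $M^\top P+PM\preceq2\gamma P$ is equivalent to $\sym(RMR^{-1})\preceq\gamma I$, for any $R$ with $R^\top R=P$. We also use the following fact:

\smallskip
$(\ast)$ \emph{the matrices $M$ that are similar to a fixed matrix and satisfy $\sym M\preceq\gamma I$ form a bounded set.}
\smallskip

\noindent Indeed, $\sym M$ is bounded above and has fixed trace, so it is bounded. The skew part is then bounded too, because $\tr M^2=\|\sym M\|^2-\|M-\sym M\|^2$ is fixed (Frobenius norms).

\medskip
\emph{Proof of Theorem~\ref{turing}(i).} Let $\Theta_0$ be the right hand side of~\eqref{Theta}. A matrix $P$ as in~\eqref{Theta} works for $J-\kappa D$ for every $\kappa\ge0$, so $\Theta\le\Theta_0$. By Theorem~\ref{main}(iii), it remains to show that $\Theta_0\le\sup_k\Psi(1/k,k)$.

Let $\gamma$ exceed this supremum. For each $k\ge2$ there is $R_k$ such that $J_k=R_kJR_k^{-1}$ and $D_k=R_kDR_k^{-1}$ satisfy
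\[
\sym(J_k-\kappa D_k)\preceq\gamma I,\qquad 1/k\le\kappa\le k .
\]
By $(\ast)$ at $\kappa=1$ and $\kappa=2$, the sequences $J_k$ and $D_k$ are bounded. The two ends of the window then give a constant $C$ such that $\sym J_k\preceq(\gamma+C/k)I$ and $\sym D_k\succeq-(C/k)I$.

Let $S_k\succ0$ solve $D_k^\top S_k+S_kD_k=I$. The $D_k$ lie in a compact set of matrices with the same positive spectrum as $D$, so the $S_k$ are bounded. The matrix $P_k=I+(2C/k)S_k$ thus satisfies
\[
D_k^\top P_k+P_kD_k\succeq0,\qquad J_k^\top P_k+P_kJ_k\preceq2\left(\gamma+O(1/k)\right)P_k .
\]
Taking $P=R_k^\top P_kR_k$ and letting $k\to\infty$ gives $\Theta_0\le\gamma$.

\medskip
\emph{Proof of (ii).} If the first entry of the maximum satisfies~\eqref{two}, then $\det(J-\kappa D)<0$ for some $\kappa>0$, and a static network is unstable.

Suppose that the second entry, which is $\tr(JD)$, satisfies it. The two entries add up to $(D_u+D_v)\tr J<0$. So the first is negative, and every $J-\kappa D$ with $\kappa\ge0$ is Hurwitz. As $\kappa_-\to0$ and $\kappa_+\to\infty$,
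\[
\mathcal G/\kappa_+\to-\tr(JD)+2\sqrt{\det J\det D}<0,
\]
and Corollary~\ref{planar} gives $\Theta>0$.

Conversely, suppose that~\eqref{two} fails, and replace $J$ by $J-\gamma I$ with $\gamma>0$. Both entries decrease strictly and the determinant increases. So $(J-\gamma I)D$ and $(J-\gamma I)D^{-1}$ each have trace smaller than twice the square root of their determinant, and hence no positive eigenvalue. By the theorem of~\cite{SN}, $J-\gamma I$ and $-D$ share a Lyapunov matrix. Thus $\Theta\le\gamma$ for all $\gamma>0$.

\medskip
\emph{Proof of (iii).} A diagonal $P\succ0$ satisfies $DP+PD\succ0$ for every $D$, which gives one inequality. For the other, let $\gamma>\sup_D\Theta$, and let $P_k$ satisfy the conditions in~\eqref{Theta} for $D=\diag(k,k^2,\dots,k^d)$. The principal $2\times2$ minors of $DP_k+P_kD$ are nonnegative. For $i\ne j$ this gives
\[
\frac{|(P_k)_{ij}|}{\sqrt{(P_k)_{ii}(P_k)_{jj}}}\le\frac{2\sqrt{D_iD_j}}{D_i+D_j}\le\frac2{\sqrt k}.
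\]
Hence $P_k=\Sigma_kE_k^2\Sigma_k$, with $\Sigma_k$ positive diagonal, $E_k$ symmetric and $E_k\to I$. The matrices $N_k=E_k\Sigma_kJ\Sigma_k^{-1}E_k^{-1}$ satisfy $\sym N_k\preceq\gamma I$, so they are bounded by $(\ast)$. Therefore $\Sigma_kJ\Sigma_k^{-1}=N_k+o(1)$, and the diagonal matrix $\Sigma_k^2$ achieves the rate $\gamma+o(1)$. \qed

\medskip
\emph{Commuting networks.} Commuting Laplacians have a fixed eigenbasis, so each mode $(u,v)$ evolves with the matrix $J-\kappa(t)D$, where $\kappa(t)\ge0$. For the Brusselator, the variables $y=(bu,\ bu+cv)$ obey
\[
\dot y=\begin{pmatrix}-1-\kappa D_u&b\\-1-\kappa(D_u-D_v)&\ b-c-\kappa D_v\end{pmatrix}y .
\]
In each column, add the diagonal entry to the modulus of the other entry. For $D_u\ge D_v$ the results are $-\kappa D_v$ and $2b-c-\kappa D_v$. If $c\ge2b$ both are nonpositive, so $|y_1|+|y_2|$ never increases and $\lambda_\perp\le0$.

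\section{Synchronisation. Application to the Stuart--Landau model}\label{appE}

We prove Theorem~\ref{SL}. Let $\widehat H$ be the coefficient of $x$ in~\eqref{B}. Then $\det\widehat H=m(1+\nu^2)>0$ and $\tr(B(x_0)\widehat H)=\chi$. The matrix $B(x_0)$ has eigenvalues $0$ and $\tau=1+(m+1)x_0>0$. Work in a real basis where it equals $\diag(0,\tau)$, and let $h_{ij}$ be the entries of $\widehat H$ in that basis. Then
\[
\tau h_{11}=\frac{d}{dx}\det B(x)\Big|_{x_0}=|1+\eta\nu|>0,\qquad \tau h_{22}=\chi .
\]

\emph{(i)} Let $\chi\ge0$ and $P=\diag(1,p)$ with $p>0$. The matrix $\widehat H^\top P+P\widehat H$ has diagonal entries $2h_{11}>0$ and $2ph_{22}\ge0$. Its determinant is $4ph_{11}h_{22}-(h_{12}+ph_{21})^2$, and $p$ can be chosen to make this nonnegative.
\begin{itemize}
\item If $h_{12}h_{21}<0$, the choice $p=|h_{12}/h_{21}|$ removes the square.
\item If $h_{12}h_{21}>0$, the same choice gives $4p\det\widehat H>0$.
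\item If $h_{12}h_{21}=0$, then $h_{11}h_{22}=\det\widehat H>0$, and a small or a large $p$ works.
\end{itemize}
With this $p$,
\[
B(x)^\top P+PB(x)=\diag(0,2p\tau)+(x-x_0)\left(\widehat H^\top P+P\widehat H\right)
\]
is positive semidefinite at $x_0$. It is positive definite for $x>x_0$, because the two terms are semidefinite and have no common null vector. Hence $\Psi<0$ whenever $\kappa_->\kappa_0$.

\medskip
\emph{(ii)} For $\varepsilon>\kappa_0/|\Lambda^{(2)}|$ stability follows from (i). At $\varepsilon=\kappa_0/|\Lambda^{(2)}|$ we have $\kappa_2=\kappa_0$ and $\kappa_\alpha>\kappa_0$ for $\alpha\ge3$. Let $(z_2,\dots,z_n)$ be an eigenvector of the constant transverse system~\eqref{CFeq}, with an eigenvalue $\zeta$ such that $\operatorname{Re}\zeta\ge0$. Since $\mathbf c$ is skew symmetric,
\[
0\le2\operatorname{Re}\zeta\sum_\alpha z_\alpha^*Pz_\alpha=\sum_\alpha z_\alpha^*\left(M_{\kappa_\alpha}^\top P+PM_{\kappa_\alpha}\right)z_\alpha .
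\]
Every term on the right is nonpositive, and those with $\alpha\ge3$ are negative unless $z_\alpha=0$. So $z_\alpha=0$ for $\alpha\ge3$. The corresponding rows of the eigenvalue equation reduce to $c_{\alpha2}z_2=0$, which forces $z_2=0$, a contradiction. The system is thus Hurwitz at the static threshold, and by continuity also slightly below it.

\medskip
\emph{(iii)} Let $x_\pm$ correspond to $\kappa_\pm$. At $x_-=x_0$ the determinant of $B(x_-)$ vanishes, so
\[
\frac{\mathcal G}{4\sigma_\Re^2}=\tr\left(B(x_0)B(x_+)\right)=\tau^2+(x_+-x_0)\chi .
\]
If $\chi<0$, this is negative for large $x_+$. By continuity $\mathcal G$ stays negative for $x_-$ slightly above $x_0$, and Corollary~\ref{planar} gives the required network. \qed

\end{document}
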